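\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{What does a ``no-lose'' $e^+e^-$ search require\\
when the supersymmetric Higgs sector is arbitrary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a supersymmetric model the squared Higgs masses, averaged with the squared
$ZZh$ couplings as weights, cannot exceed a calculable bound $m_B^2$. We
determine exactly what this guarantees at an $e^+e^-$ collider, for any number
of Higgs bosons with any mixing and decays. We obtain the least possible total
Higgs-strahlung cross section, and a luminosity that is both necessary and
sufficient for a recoil-mass search. Earlier guarantees assumed a limited
number of bosons or a flat spectrum. If $m_B$ lies below the observed Higgs
mass, the search is no-lose for a \emph{second} Higgs signal: at 240\,GeV the
lighter states contribute at least about 10\,fb for each GeV of the difference.
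\end{abstract}

\maketitle

Supersymmetry (SUSY) ties the quartic Higgs coupling to dimensionless couplings
that must stay perturbative, and so requires a light Higgs boson. Barger,
Cheung, Phillips and Stange~\cite{bcps} used this to ask which $e^+e^-$ collider
could not fail to find such a boson. In the minimal model (MSSM), with
$m_t=150$\,GeV, a 1\,TeV SUSY scale and $\tau\tau jj$ final states from $Zh$ and
$Ah$ production, they found that 230\,GeV and 10\,fb$^{-1}$ are enough. In this
letter we ask: what energy and luminosity are necessary and sufficient when
nothing is assumed about the number, masses or decays of the Higgs bosons? The
discovery of a boson at $m_h\simeq125.1$\,GeV~\cite{lhc} has settled the search
for the first state. The question remains open for further states, and our
answer covers both cases.

Several parts of the answer are known. With one added singlet, some boson has a
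cross section above 40\,fb at 300\,GeV~\cite{kot}, but guarantees of this kind
weaken inversely with the number of bosons~\cite{kw}. The most general result we
know is that of Espinosa and Gunion~\cite{eg}, who allow any number of bosons
and look for a broad excess in the mass recoiling against a $Z$. For a mass
bound of 200\,GeV they find that a 500\,GeV collider with more than
100\,fb$^{-1}$ suffices. They assume, however, a spectrum that is flat in mass,
and count events between 70 and 200\,GeV. The mass bound does not put any signal
in that window: it allows 10\% of the squared coupling at 50\,GeV and 90\% at
210\,GeV. A flat spectrum was also tested at LEP~\cite{opal}, while projections
for Higgs factories treat one extra resonance at a time~\cite{ild,ecfa}. Here we
minimize over all spectra, and give the hardest spectrum and the best analysis
explicitly.

Consider any number of Higgs doublets and singlets, with or without CP
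violation. Let $\phi$ be the real field that rescales all doublet vacuum
expectation values together, with $\langle\phi\rangle=v=246$\,GeV. The squared
$ZZh_i$ coupling of a mass eigenstate, in Standard Model (SM) units, is
$K_i=|\langle\phi|h_i\rangle|^2$. With the other fields fixed the potential is
${\rm const}+c_2\phi^2/2+c_4\phi^4/4$, whose second derivative at the minimum is
$2c_4v^2$. Writing $x_i=m_i^2$, we have the known sum rules~\cite{sumrule,eg}
\begin{equation}
\sum_iK_i=1\;,\qquad \sum_iK_ix_i=2c_4v^2\le m_B^2\equiv x_B\;.\label{sum}
\end{equation}
For the MSSM with singlets and superpotential
$(\mu+\sum_a\lambda_aS_a)H_uH_d$,
\begin{equation}
2c_4v^2=M_Z^2\cos^22\beta+\tfrac12v^2\sin^22\beta\sum_a|\lambda_a|^2
+\mbox{radiative corrections}\;.
\end{equation}
As in the work cited, loop effects are absorbed into $m_B$, which we take as
input, and interference between different bosons is neglected. The benchmark of
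Ref.~\cite{bcps} has $m_B=116$\,GeV and that of Ref.~\cite{eg} has
$m_B=200$\,GeV. By a \emph{spectrum} we mean any set of $K_i\ge0$ and $x_i\ge0$
obeying Eq.~(\ref{sum}), with any decays. Continua are included as limits of
closely spaced levels.

No further restriction on the spectrum holds in general. Singlet mixing is known
to produce arbitrary line shapes~\cite{vdb}, and the same is true with SUSY.
Take $m_A\to\infty$, real parameters, no singlet trilinear soft terms, and
tadpoles that keep $\langle S_a\rangle=0$. The mass matrix of $\phi$ and
$\sqrt2\,{\rm Re}\,S_a$ then has first row $(2c_4v^2,\ \sqrt2\lambda_a\mu v)$,
and its singlet block can be set freely by soft masses. Given $K_i$ and $x_i$
with mean $2c_4v^2$, choose an orthogonal matrix $O$ with first row $\sqrt{K_i}$.
The matrix $O\,{\rm diag}(x_i)\,O^T$ has the required form, and the $\lambda_a$
are small if $\mu$ is large.

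The production channel we need is $e^+e^-\to Zh_i$, with Born cross section
$K_i\sigma(x_i)$. It closes at $X=(\sqrt s-M_Z)^2$. The standard
formula~\cite{hhg} is simplest in terms of the Lorentz factor $\gamma$ of the $Z$:
\begin{gather}
\sigma(x)=A\,F(\gamma)\;,\qquad F(\gamma)=(\gamma^2+2)\sqrt{\gamma^2-1}\;,\qquad
\gamma=1+\frac{X-x}{2\sqrt s\,M_Z}\;,\label{born}\\
A=\frac{2G_F^2M_Z^2(g_L^2+g_R^2)}{3\pi}\,\frac{r^5}{(1-r^2)^2}
=11.75\,{\rm pb}\times\frac{r^5}{(1-r^2)^2}\;.\nonumber
\end{gather}
Here $F=0$ for $\gamma\le1$, $r=M_Z/\sqrt s$, $g_R=\sin^2\theta_W=0.231$ and
$g_L=g_R-\frac12$. Let $\gamma_B$ and $\gamma_0$ be the values of $\gamma$ at
$x=x_B$ and $x=0$. Let $\gamma_*=1.5558$ be the root above 1 of
$P(\gamma)=2\gamma^3-\gamma^2-2\gamma-2$, and put
$\gamma_t=\min(\gamma_*,\gamma_0)$. Our first result is that the least value of
$\sum_iK_i\sigma(x_i)$ over all spectra is
\begin{equation}
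\sigma_{\min}=A\,\hat F(\gamma_B)\;,\qquad
\hat F(\gamma)=\begin{cases}
0\;,&\gamma\le1\;,\\
F(\gamma_t)\,(\gamma-1)/(\gamma_t-1)\;,&1\le\gamma\le\gamma_t\;,\\
F(\gamma)\;,&\gamma_t\le\gamma\le\gamma_0\;.
\end{cases}\label{smin}
\end{equation}

To prove this, note that for $\gamma>1$
\begin{equation}
F'=\frac{3\gamma^3}{\sqrt{\gamma^2-1}}\;,\qquad
F''=\frac{3\gamma^2(2\gamma^2-3)}{(\gamma^2-1)^{3/2}}\;,\qquad
\left(\frac F{\gamma-1}\right)'=\frac{P(\gamma)}{(\gamma-1)\sqrt{\gamma^2-1}}\;.
\end{equation}
Since $P$ increases for $\gamma\ge1$, the ratio $F/(\gamma-1)$ decreases up to
$\gamma_*$. There the chord from $\gamma=1$ is tangent to $F$, and beyond that
point $F$ is convex. Hence $\hat F$ is convex, nondecreasing and nowhere larger
than $F$. Because $\gamma$ is linear in $x$, Eq.~(\ref{sum}) says that
$\sum_iK_i\gamma_i\ge\gamma_B$. Jensen's inequality then gives
\begin{equation}
\sum_iK_iF(\gamma_i)\ge\sum_iK_i\hat F(\gamma_i)\ge\hat F(\gamma_B)\;.
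\end{equation}
For $1<\gamma_B<\gamma_t$ equality is reached by two bosons, at $\gamma=1$ and
$\gamma=\gamma_t$, with mean $\gamma_B$. Otherwise it is reached by one boson of
mass $m_B$.

Thus once $\sqrt s\ge141.9\,{\rm GeV}+[m_B^2+(108.7\,{\rm GeV})^2]^{1/2}$, which
is the condition $\gamma_B\ge\gamma_*$, no Higgs sector gives a smaller total
rate than a SM boson of mass $m_B$. Reference~\cite{kw} states that degenerate
masses always minimize the summed rate. Equation~(\ref{smin}) shows that this
fails nearer threshold, where it is better to hide part of the coupling at the
kinematic limit. For $\sqrt s\le250.5$\,GeV we have $\gamma_t=\gamma_0$, and the
result takes the form
\begin{equation}
\sigma(x)\ge\sigma(0)\,(1-x/X)\;,\qquad
\sigma_{\min}=\sigma(0)\,(1-x_B/X)\quad(x_B\le X)\;.\label{chord}
\end{equation}

We next define the signals, backgrounds and discovery criterion. Sort the events
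into finitely many bins, in any variables and in any channels whose rates are
proportional to $K_i$. Let $R(x,d)$ be the vector of accepted cross sections for
a boson with $K=1$, squared mass $x$ and decay pattern $d$. It may include
radiation and resolution effects; we need only that it is bounded and vanishes
at large $x$. The signal is $S=\sum_iK_iR(x_i,d_i)$. With background cross
sections $b_j>0$ and integrated luminosity $\cal L$, the background covariance
is $C={\rm diag}(b_j)/{\cal L}+C_{\rm sys}$. An analysis that gives weight $w_j$
to the events in bin $j$ has expected significance
\begin{equation}
\Sigma=w\cdot S\Big/\sqrt{w^TCw}\;,
\end{equation}
and we require $\Sigma\ge n$. For a single window without systematic errors this
is the usual ratio of signal counts to the square root of background counts. We
use this Gaussian criterion throughout, as do Refs.~\cite{bcps,eg}.

Let $\Sigma_*$ be the infimum over spectra of the significance available to an
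analyst who is told the spectrum in advance. No search can guarantee more. Our
second result is that, if $\Sigma_*>0$, one fixed analysis guarantees this much
for all spectra at once:
\begin{equation}
\Sigma_*=\max_{w,\,y}\ \frac{y-x_B}{\sqrt{w^TCw}}\;,\qquad
\mbox{subject to }\ w\cdot R(x,d)\ge y-x\ \mbox{ for all }x\ge0,\ d\;.
\label{dual}
\end{equation}
There is therefore no scan over masses and no trials factor. The nearest-point
construction used in the proof is standard in statistics~\cite{minimax}; the
form of the constraint comes from the sum rules.

If $(w,y)$ obeys the constraint, Eq.~(\ref{sum}) gives $w\cdot S\ge y-x_B$ for
every spectrum, so the right side of Eq.~(\ref{dual}) is guaranteed and cannot
exceed $\Sigma_*$. Conversely, the possible signals form a bounded convex set.
Let $S_*$ minimize $S^TC^{-1}S$ on its closure. By the Cauchy--Schwarz
inequality the minimum is $\Sigma_*^2$. Put $w_*=C^{-1}S_*$. Minimality along the
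segment from $S_*$ to any other signal $S$ gives
$w_*\cdot S\ge w_*\cdot S_*=\Sigma_*^2$. Now let $f(x)$ be the infimum of
$w_*\cdot S$ when $x_B$ in Eq.~(\ref{sum}) is replaced by $x$. Mixing two spectra
shows that $f$ is convex. Also $f(x_B)=\Sigma_*^2>0$, while $f\le0$ at large $x$.
A supporting line at $x_B$ therefore has negative slope, so that
$f(x)\ge c\,(y-x)$ with $c>0$ and $c\,(y-x_B)=\Sigma_*^2$. A single boson gives
$w_*\cdot R(x,d)\ge f(x)$. Hence $(w_*/c,\,y)$ obeys the constraint, and since
$w_*^TCw_*=\Sigma_*^2$ it attains $\Sigma_*$.

For a recoil-mass search the optimization can be done in closed form. Suppose the
squared recoil mass $x$ is measured with negligible error, and for now set
$C_{\rm sys}=0$. Let the accepted signal cross section be
$\eta(x)=a(x)\sigma(x)$, where the acceptance $a$ is independent of the Higgs
decay and bounded away from zero. Let the background $b(x)\,dx$ be positive and
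bounded on $0<x<X$, and define
\begin{equation}
\rho(x)=\frac{b(x)}{\eta(x)^2}\;,\qquad I_k(y)=\int_0^y(y-x)^k\rho(x)\,dx\;.
\end{equation}
Both $I_1$ and $I_2$ are finite up to $y=X$, since $\sigma^2$ vanishes linearly
there. Our main result is that for $X>x_B$ the search is no-lose if and only if
\begin{equation}
{\cal L}\ \ge\ {\cal L}_*=n^2\min_{x_B<y\le X}\ \frac{I_2(y)}{(y-x_B)^2}\;.
\label{main}
\end{equation}

For sufficiency, give each event with $x<y$ the weight
\begin{equation}
w(x)=(y-x)/\eta(x)\;,\label{weight}
\end{equation}
and give all other events weight zero. The weighted signal is
${\cal L}\sum_{x_i<y}K_i(y-x_i)\ge{\cal L}(y-x_B)$. The background variance is
${\cal L}I_2(y)$. Hence $\Sigma^2\ge{\cal L}(y-x_B)^2/I_2(y)$ for every spectrum.

For necessity, note that $I_2/(y-x_B)^2$ has derivative $2D(y)/(y-x_B)^3$, where
\begin{equation}
D(y)=(y-x_B)I_1(y)-I_2(y)\;.
\end{equation}
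We have $D(x_B)<0$ and $D''=(y-x_B)\rho\ge0$. The minimum in Eq.~(\ref{main}) is
therefore at the unique zero of $D$, or at $y=X$ if there is no zero. For this
$y$ take the spectrum
\begin{equation}
\frac{dK}{dx}=c\,(y-x)\,\rho(x)\quad(x<y)\;,\qquad c=\frac{y-x_B}{I_2(y)}\;,
\label{worst}
\end{equation}
and place the remaining weight $1-cI_1=-D/I_2\ge0$ at $x=y$. This remainder
vanishes unless $y=X$, where it gives no signal. The mean squared mass is
$y-cI_2=x_B$, so Eq.~(\ref{sum}) holds. The signal density is $c\,b\,w$. By the
Cauchy--Schwarz inequality no weighting of it gives more than
$\Sigma^2={\cal L}c^2I_2={\cal L}(y-x_B)^2/I_2$. This proves Eq.~(\ref{main}).

The hardest spectrum is thus not flat. It follows the background, with extra
weight at low mass, which lets the rest of the coupling move upward. Necessity
here refers to the recoil-mass distribution of this collider alone; other
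variables and channels can be included through Eq.~(\ref{dual}). We draw three
consequences.

\begin{itemize}

\item[(i)] CM energy: if $\sqrt s\le M_Z+m_B$, one boson of mass $m_B$ escapes.
Above this energy ${\cal L}_*$ is finite. The threshold found for the MSSM in
Ref.~\cite{bcps} therefore holds for every Higgs sector, without the help of
$Ah$ production. Just above it $D(X)<0$, so that
\begin{equation}
{\cal L}_*=n^2I_2(X)/(X-x_B)^2\ \propto\ (\sqrt s-M_Z-m_B)^{-2}\;.
\end{equation}
For a single boson over a fixed background the power is $-1$.

\item[(ii)] Background normalization: a fractional error $\epsilon$ adds
$(\epsilon{\cal L}\int bw\,dx)^2$ to the variance. With integrals over $0<x<X$,
define
\begin{equation}
\bar x=\frac{\int x\,(b/\eta)\,dx}{\int(b/\eta)\,dx}\;,\qquad
t=\frac{X-x_B}{\int(X-x)\,(b/\eta)\,dx}\;.
\end{equation}
If $x_B<\bar x$, some finite luminosity is no-lose however large $\epsilon$ is.
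If $x_B\ge\bar x$, some finite luminosity is no-lose if and only if
$\epsilon<t/n$.

In the first case choose $x_B<y<\bar x$ and $w=\max[(y-x)/\eta,\,-w_0]$. The
weighted signal is still at least ${\cal L}(y-x_B)$. The integral $\int bw\,dx$
is positive at $w_0=0$ and tends to $(y-\bar x)\int(b/\eta)\,dx<0$ as
$w_0\to\infty$. It vanishes for some finite $w_0$, and $\epsilon$ then drops out.

In the second case the density $dK/dx=t\,b/\eta$ has total weight
$(X-x_B)/(X-\bar x)\le1$. With the remainder placed at $X$, its mean is $x_B$.
Its signal is exactly $t\,b$, so $\Sigma<t/\epsilon$ for every analysis. On the
other hand, Eq.~(\ref{weight}) with $y=X$ guarantees a significance that tends to
$t/\epsilon$ as ${\cal L}\to\infty$.

\item[(iii)] A second Higgs signal: let $x_h=m_h^2<X$, and suppose $m_B<m_h$.
This happens when squark loops and the $\lambda_a$ are too small to explain the
observed mass, and mixing with lighter states makes up the
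difference~\cite{bop}. Such mixing also lowers the coupling of the known boson,
which may be noticed first but would not exhibit a new state. We therefore count
as signal only recoil masses below $m_h$.

The proof of Eq.~(\ref{main}) used $X$ only as the point from which no signal is
counted. It holds unchanged with $X$ replaced by $x_h$, the remainder in
Eq.~(\ref{worst}) now being the known boson. For $\sqrt s\le250.5$\,GeV,
Eq.~(\ref{chord}) gives $\sigma(x)\ge\sigma(0)(1-x/x_h)$, and so
\begin{equation}
\sum_{m_i<m_h}K_i\,\sigma(x_i)\ \ge\ \sigma(0)\left(1-\frac{m_B^2}{m_h^2}\right)\;.
\label{second}
\end{equation}
A nearly massless state together with the known boson saturates this bound. At
240\,GeV, $\sigma(0)=611$\,fb, so the new states supply close to 10\,fb for each
GeV of $m_h-m_B$, however many they are.

If $m_B\ge m_h$, the SM spectrum obeys Eq.~(\ref{sum}) and nothing further is
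guaranteed; the decoupling limit of the MSSM is an example. A measured coupling
$K_h=1-\delta<1$ restores a guarantee. The other states then have total weight
$\delta$ and mean squared mass at most $x_h+(x_B-x_h)/\delta$, as in
Ref.~\cite{kot}. Equation~(\ref{main}) applies to them with this value in place
of $x_B$, the known peak counted as background, and ${\cal L}_*$ multiplied by
$\delta^{-2}$.

\end{itemize}

It remains to ask what these conditions mean for actual colliders. We follow
Ref.~\cite{bcps} in keeping only the $ZZ$ background, taking a constant
acceptance, and omitting initial-state radiation. We tag $Z\to e^+e^-,\mu^+\mu^-$
with $a=0.05$ including the branching fraction, which is about the value implied
by the event numbers of Ref.~\cite{eg}. The accepted background is
$2a\sigma_{ZZ}$, where~\cite{bm}
\begin{equation}
\sigma_{ZZ}=\frac{4G_F^2M_Z^4(g_L^4+g_R^4)}{\pi s}
\left[\frac{1+4r^4}{1-2r^2}\ln\frac{1+u}{1-u}-u\right]\;,\qquad u=\sqrt{1-4r^2}\;.
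\end{equation}
If this background is treated as a narrow peak at $M_Z<m_B$, then $D<0$ and the
optimum is at $y=X$. Equation~(\ref{main}) becomes
\begin{equation}
{\cal L}_*=\frac{2n^2\sigma_{ZZ}}{a\,\sigma_Z^2}\;,\qquad
\sigma_Z=\sigma(M_Z^2)\,\frac{X-x_B}{X-M_Z^2}\;.\label{curve}
\end{equation}
This gives the limiting curves in the $(\sqrt s,{\cal L})$ plane in closed form.
Here $t=\sigma_Z/2\sigma_{ZZ}$, and a normalization error divides ${\cal L}_*$ by
$1-n^2\epsilon^2/t^2$. Simply counting events is sufficient at
\begin{equation}
{\cal L}_c=2n^2\sigma_{ZZ}/(a\,\sigma_{\min}^2)\;,
\end{equation}
whatever the shape of the background. Table~\ref{tab} lists both luminosities.

\begin{table}[ht]
\caption{\label{tab}No-lose conditions for $n=5$, $a=0.05$, $\epsilon=0$ and $ZZ$
background only, without angular cuts. Masses and energies are in GeV, cross
sections in fb and luminosities in fb$^{-1}$. The last two rows refer to a second
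Higgs signal: there $X$ is replaced by $x_h$ in Eq.~(\ref{curve}), and
$\sigma_{\min}$ is the bound of Eq.~(\ref{second}).}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$m_B$&$\sqrt s$&$\sigma(x_B)$&$\sigma_{\min}$&$\sigma_Z$&$\sigma_{ZZ}$&$t$ (\%)&
${\cal L}_*$&${\cal L}_c$\\ \hline
116&230&291&215&237&1183&10&21&26\\
135&250&193&147&152&1060&7.2&46&49\\
200&320&62.1&52.5&53.7&746&3.6&258&271\\
200&350&66.1&65.1&69.5&658&5.3&136&155\\
200&500&42.7&42.7&49.3&400&6.2&165&220\\ \hline
122&240&--&29.9&42.4&1120&1.9&620&1250\\
124&240&--&10.7&15.2&1120&0.68&4900&9800\\
\end{tabular}
\end{ruledtabular}
\end{table}

The tabulated luminosities are idealized, because radiative lepton pairs and $WW$
events also enter a decay-independent search. Their importance can be judged from
the full simulation in Table~3 of Ref.~\cite{ild}, which uses muons only,
polarized beams, $\sqrt s=250$\,GeV and 2000\,fb$^{-1}$. For five masses from 30
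to 115\,GeV its signal yields are 0.030--0.033 times ${\cal L}\sigma(x)$. The
backgrounds of the five overlapping selections add up to 468\,fb. If one accepts
every event that passes any selection, and assumes that $a\simeq0.03$ also holds
at other masses, ${\cal L}_c$ rises by a factor of up to about 12, and the
normalization must be known more precisely. This is only an estimate. A
definitive number requires the experimental $R$ and $C$ in Eq.~(\ref{dual}).

Within the approximations of Table~\ref{tab}, the 230\,GeV collider of
Ref.~\cite{bcps} with 21\,fb$^{-1}$ covers every Higgs sector with its mass
bound, whatever the decays. The class of Ref.~\cite{eg} is covered at 350\,GeV
with about 140\,fb$^{-1}$, with no assumption about the shape of the spectrum. A
240\,GeV Higgs factory with 5--10\,ab$^{-1}$ and a background normalization known
to well below 0.1\% would either find a second Higgs signal or reject all models
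of doublets and singlets with $m_B\le124$\,GeV.

\end{document}
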